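\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}

\title[Constant scalar curvature on big rational surfaces]{Constant scalar curvature on rational surfaces with big or nef anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cscK metric, rational surface, Zariski decomposition, valuative stability.}

\begin{document}

\begin{abstract}
We prove that a smooth rational surface with big or nef anticanonical divisor has a constant scalar curvature K\"ahler metric in some K\"ahler class if and only if it is $\PP^2$, $\PP^1\times\PP^1$, or dominates the del Pezzo surface of degree six.
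\end{abstract}

\maketitle

We work over $\mathbb{C}$. Surfaces are smooth and projective unless we say otherwise.

\section{Introduction}

By a theorem of Tian \cite{Tian}, the only del Pezzo surfaces without a K\"ahler--Einstein metric are the blow-ups of $\PP^2$ in one or two points. On other surfaces one looks for a constant scalar curvature K\"ahler (cscK) metric, and the K\"ahler class becomes one of the unknowns. A manifold is called \emph{totally unstable} if none of its K\"ahler classes contains a cscK metric. No surface of non-negative Kodaira dimension is totally unstable \cite{JSS,AP}, and every projective variety has a smooth birational model that is not \cite{SD}. At the other end of the classification one has the following

\begin{question*}[Martinez-Garcia {\cite{MG}}]
Which rational surfaces are totally unstable?
\end{question*}

The answer is known in Picard rank $\rho\leqslant 3$, where Matsushima's obstruction excludes everything except $\PP^2$ and $\PP^1\times\PP^1$ (see \cite{MG}). In higher rank there are many constructions of cscK metrics \cite{AP,APS,RS}, and many examples of unstable polarizations \cite{RT,CMG,MG}. These concern particular regions of the ample cone, whereas total instability is a statement about all of it.

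We answer the question for every rational surface $S$ such that
\begin{equation}
\label{eq:star}
K_S\cdot N<0\quad\text{for every nef and big $\mathbb{R}$-divisor $N$.}
\end{equation}
By the Hodge index theorem, this holds if $-K_S$ is pseudo-effective with non-zero positive part. So it holds if $-K_S$ is big, if $-K_S$ is nef, or if a multiple of $-K_S$ moves. Examples are weak del Pezzo surfaces, minimal resolutions of log del Pezzo surfaces, toric surfaces and Halphen surfaces. The Picard rank is unbounded, and infinitely near points are allowed.

Let $S_6$ be the del Pezzo surface of degree $6$. We say that $S$ \emph{dominates} $S_6$ if there is a birational morphism $S\to S_6$.

\begin{theorem}
\label{theorem:main}
Let $S$ be a rational surface that satisfies \eqref{eq:star}. Then $S$ admits a cscK metric if and only if $S\cong\PP^2$, $S\cong\PP^1\times\PP^1$, or $S$ dominates $S_6$.
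\end{theorem}

For del Pezzo surfaces this is Tian's list. In general, the list cannot be described by reductivity of the automorphism group.

\begin{example}
A surface that dominates $S_6$ contains three disjoint $(-1)$-curves. A weak del Pezzo surface of degree $1$ and type $\mathbb{E}_8$ has one $(-1)$-curve. One of degree $2$ and type $\mathbb{E}_6$ has four, which form a chain. So these surfaces are totally unstable, although both types include surfaces with finite automorphism group (see \cite{CP}).
\end{example}

The existence half of Theorem~\ref{theorem:main} does not need \eqref{eq:star}.

\begin{theorem}
\label{theorem:existence}
Every surface that dominates $S_6$ admits a cscK metric.
\end{theorem}

The main work is in the converse. To state it, let $\beta_L(E)$ be the Dervan--Legendre invariant of a prime divisor $E$ over $S$, and let $\tau_L(E)$ be its pseudo-effective threshold.

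\begin{theorem}
\label{theorem:unstable}
Let $S$ be a rational surface with $\rho(S)\geqslant 3$ that satisfies \eqref{eq:star} and does not dominate $S_6$. For every ample $\mathbb{R}$-divisor $L_0$ there is $\delta>0$ with the following property. For each $\mathbb{Q}$-divisor $L$ whose class is close enough to that of $L_0$, some prime divisor $E$ over $S$ satisfies
$$
\beta_L(E)\leqslant-\delta\,\tau_L(E).
$$
In particular, every polarization of $S$ is destabilized by a single divisorial valuation.
\end{theorem}

Let us comment on the method and its limits. Ross and Thomas \cite{RT} destabilize $(S,L)$ using the divisors $L-tE$ for $t$ below the Seshadri constant. Cheltsov and Rubinstein \cite{CR}, and then Cheltsov and Martinez-Garcia \cite{CMG}, use flops to continue through the Zariski chambers towards the pseudo-effective threshold. We use the same idea, in the valuative form of \cite{Fujita,DL}. What is new is the choice of $E$, which must depend on $L$ and need not be a curve on $S$. Either a section of a ruling works, or $S$ is a compactification of $\mathbb{A}^2$ with $L$ supported at infinity. In the second case we maximize a volume over such compactifications and their coordinates, and this selects a weighted line at infinity. We then bound the contribution of each Zariski chamber without listing the chambers. Theorem~\ref{theorem:existence} is a short application of known blow-up and deformation theorems. We do not classify the totally unstable surfaces for which \eqref{eq:star} fails.

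Section~\ref{section:beta} recalls the $\beta$-invariant, and Section~\ref{section:existence} proves Theorem~\ref{theorem:existence}. In Sections~\ref{section:rulings} and \ref{section:frames} we choose $E$. Section~\ref{section:chambers} estimates the chambers, and Section~\ref{section:proof} proves Theorems~\ref{theorem:unstable} and \ref{theorem:main}. An elementary inequality is deferred to Appendix~\ref{section:appendix}.

\section{What is the $\beta$-invariant?}
\label{section:beta}

Let $S$ be a rational surface. Its K\"ahler classes are the classes of ample $\mathbb{R}$-divisors. Fix such a divisor $L$, a birational morphism $\widetilde S\to S$, and an irreducible curve $E\subset\widetilde S$ with log discrepancy $A(E)$. We omit pull-backs from the notation. For $0\leqslant t\leqslant\tau=\tau_L(E)$, let $P(t)$ be the positive part of the Zariski decomposition of $L-tE$. The invariant of \cite{DL} is
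$$
\beta_L(E)=A(E)L^2-2\frac{K_S\cdot L}{L^2}\int_0^\tau P(t)^2dt+2\int_0^\tau K_S\cdot P(t)\,dt.
$$
It depends continuously on $L$. We need the following consequence of the work of Boucksom and Jonsson.

\begin{theorem}
\label{theorem:BJ}
Suppose that the class of $L_0$ contains a cscK metric, and let $\delta>0$. Then $\beta_L(E)\geqslant-\delta\tau_L(E)$ for all $\mathbb{Q}$-divisors $L$ close enough to $L_0$ and all $E$.
\end{theorem}

\begin{proof}
The Mabuchi functional $\mathrm{M}$ of $L_0$ is bounded below \cite{BB}. The supremum of those $\sigma\in\mathbb{R}$ for which $\mathrm{M}-\sigma(\mathrm{I}-\mathrm{J})$ is bounded below is a continuous function of the K\"ahler class \cite[Theorem~C]{BJ2}. Since $\mathrm{I}-\mathrm{J}\leqslant 2\mathrm{J}$, for any $\delta'>0$ the functional $\mathrm{M}+\delta'\mathrm{J}$ is bounded below when $L$ is close to $L_0$.

Let $L$ be rational, and let $\varphi$ be the non-Archimedean potential whose Monge--Amp\`ere measure is the Dirac mass at $\mathrm{ord}_E$. Then $\mathrm{M}_{\mathrm{na}}(\varphi)=\beta_L(E)/L^2$ and $\mathrm{J}_{\mathrm{na}}(\varphi)\leqslant 2\tau_L(E)$ by \cite{BJ1}. The slopes of $\mathrm{M}$ and $\mathrm{J}$ along the geodesic ray of $\varphi$ are $\mathrm{M}_{\mathrm{na}}(\varphi)$ and $\mathrm{J}_{\mathrm{na}}(\varphi)$; see \cite{BJ3}, in particular Theorem~C there. The assertion follows.
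\end{proof}

If $C\neq E$ is exceptional over $S$, then
\begin{equation}
\label{eq:orth}
P(t)\cdot C=0.
\end{equation}
Indeed, either $C$ is in the negative part, or $0\leqslant P(t)\cdot C=-(L-P(t))\cdot C\leqslant 0$.

Put $b(t)=-(K_{\widetilde S}+E)\cdot P(t)$, and let $\bar t$ be the barycentre of the measure $(P(t)\cdot E)\,dt$ on $[0,\tau]$. The next formula parallels Donaldson's toric functional \cite{Donaldson}.

\begin{lemma}
\label{lemma:beta}
One has
$$
-\tfrac12\beta_L(E)=\int_0^\tau(\bar t-t)\,b'(t)\,dt+(\tau-\bar t)\,b(\tau)-\bar t\,L\cdot E.
$$
\end{lemma}

\begin{proof}
Since $\frac{d}{dt}P^2=-2P\cdot E$, we have $L^2=2\int P\cdot E$ and $\int P^2=\bar tL^2$. By \eqref{eq:orth}, we have $b=-K_S\cdot P-A(E)P\cdot E$. Also $-K_S\cdot L=b(0)+L\cdot E$. Hence $-\frac12\beta_L(E)=\int b-\bar t\,(b(0)+L\cdot E)$. Now integrate by parts.
\end{proof}

\section{Blow-ups of the sextic del Pezzo surface}
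\label{section:existence}

We use two known results.
\begin{enumerate}
\item[(B)] Let $\omega$ be an extremal metric invariant under a maximal compact torus, and let $\pi$ be the blow-up of a fixed point. Let $\omega_j$ be invariant K\"ahler forms that converge smoothly to $\pi^*\omega$, with $\omega_j\geqslant(1-o(1))\pi^*\omega$. Then $[\omega_j]$ contains an extremal metric for $j\gg0$. This is \cite[Corollary~B]{BJT}, which extends \cite{APS}.
\item[(D)] Let $\omega$ be cscK. Suppose that, for every non-zero Hamiltonian Killing field, its Futaki invariant has non-zero derivative at $[\omega]$ as a function of the K\"ahler class. Then all nearby fibres of a polarized family of deformations admit cscK metrics. See \cite{LS}, or \cite[Theorem~A]{RST} with trivial group.
\end{enumerate}

Let $X$ be $S_6$ or an iterated toric blow-up of it, so that $\mathrm{Aut}^0(X)=\mathbb{G}_m^2$. For a K\"ahler class with moment polygon $\Delta$, the Futaki character is a non-zero multiple of
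$$
\mathrm{Fut}=\int_{\partial\Delta}x\,d\sigma-\mu\int_\Delta x\,dx\in\mathbb{R}^2,
$$
where $\sigma$ is the lattice length and $\mu=\sigma(\partial\Delta)/\mathrm{area}(\Delta)$; see \cite{Donaldson}. Call the class \emph{regular} if it contains a cscK metric and $\mathrm{Fut}$ is a submersion at it.

\begin{lemma}
\label{lemma:toric}
The surface $X$ has a regular class.
\end{lemma}

\begin{proof}
For $X=S_6$, take $\Delta=\{x_1+x_2+x_3=1,\ 0\leqslant x_i\leqslant 1-\epsilon_i\}$. The value of $\mathrm{Fut}$ on $x_i-x_j$ is $\phi(\epsilon_j)-\phi(\epsilon_i)$, where $\phi(\epsilon)=\epsilon-\frac{\mu}{2}\epsilon^2(1-\epsilon)$. If all $\epsilon_i$ equal $\epsilon$, then $\mathrm{Fut}=0$ and $\mu=6(1-\epsilon)/(1-3\epsilon^2)$. The derivative of $\phi$ with $\mu$ fixed is then
$$
\frac{(1-3\epsilon)(1-3\epsilon+3\epsilon^2)}{1-3\epsilon^2}.
$$
So $\mathrm{Fut}$ is a submersion there if $\epsilon\ne\frac13$. The class with $\epsilon=\frac13$ is K\"ahler--Einstein \cite{Tian}, and extremal classes form an open set \cite{LS}. An extremal metric with zero Futaki character is cscK. Hence every $\epsilon\neq\frac13$ close to $\frac13$ gives a regular class.

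Now let $L$ be regular, and let $\pi$ be the blow-up of a fixed point, with exceptional curve $G$. The map $\mathrm{Fut}$ of the blow-up is a rational function that is smooth at $\pi^*L$, and it restricts to the old map on pulled back classes. By the implicit function theorem, there are classes $\pi^*L_\delta-\delta G$, with $L_\delta\to L$ as $\delta\to0^+$, at which it vanishes and is a submersion. Represent them by $\pi^*\omega_\delta-\delta\vartheta$, where $\omega_\delta$ converges to the cscK form $\omega$, and $\vartheta$ is a fixed invariant form with $k\pi^*\omega-\vartheta>0$ for $k\gg0$. By (B), these classes are regular for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:existence}]
Sequences of $n$ successive blow-ups of $S_6$ are parametrized by a smooth projective variety, which carries a smooth projective family. The torus $\mathbb{G}_m^2$ acts on both. By Borel's theorem, the closure of the orbit corresponding to $S$ contains a fixed point. The fibre over this point is an iterated toric blow-up $X$ of $S_6$, and there are fibres isomorphic to $S$ arbitrarily close to it. Apply Lemma~\ref{lemma:toric} and (D).
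\end{proof}

\section{Rulings and their sections}
\label{section:rulings}

From here until the end of the proof of Theorem~\ref{theorem:unstable}, the surface $S$ satisfies its hypotheses. Blowing up two points of $\PP^1\times\PP^1$ that do not lie on a common fibre gives $S_6$. Therefore
\begin{equation}
\label{eq:collinear}
\parbox{0.85\textwidth}{the points blown up by a birational morphism $S\to\PP^1\times\PP^1$ all lie on one fibre of one of the two projections.}
\end{equation}

A \emph{ruling} is a morphism $S\to\PP^1$ with general fibre $F\cong\PP^1$. A \emph{model} of it is a contraction of $S$ over $\PP^1$ to a Hirzebruch surface. Choosing a model amounts to keeping one component of multiplicity one in each fibre. Recall that a singular fibre has at least two such components, and that any two models are joined by elementary transformations through models. We call a section $Z$ \emph{admissible} if $Z^2<0$ and the image of $Z$ has non-positive square on every model.

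\begin{lemma}
\label{lemma:admissible}
If a ruling has at least two singular fibres, then all its negative sections are admissible. Some ruling of $S$ has an admissible section.
\end{lemma}

\begin{proof}
Let $Z$ be a negative section that is not admissible. Its square is negative on the model that keeps the components meeting $Z$, and positive on some other model. An elementary transformation changes the square by $\pm1$, so three consecutive models give the squares $-1,0,1$. The middle one is $\PP^1\times\PP^1$, and $S$ blows up a point on $Z$ and a point off $Z$. By \eqref{eq:collinear}, the ruling has only one singular fibre. Moreover, the other projection has at least two. It remains to note that every ruling of $S$ has a negative section, since $\rho(S)\geqslant3$.
\end{proof}

Fix a ruling with an admissible section $Z$. A \emph{marking} $\KK$ is a choice of a non-empty set of components in every fibre. Let $r(\KK)$ be the number of fibres in which this set is not a single component of multiplicity one. Let $Z_\KK$ be the sum of $Z$ and the combination of unmarked components that makes it orthogonal to all of them. This is an effective $\mathbb{Q}$-divisor that is nef on fibres, and $Z_\KK^2=Z\cdot Z_\KK$. If $\KK\subset\KK'$, then $Z_\KK^2\geqslant Z_{\KK'}^2$ and $r(\KK)\leqslant r(\KK')$.

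\begin{lemma}
\label{lemma:marking}
If $r(\KK)\geqslant2$, then $K_S\cdot Z_\KK\geqslant0$ and $Z_\KK^2\leqslant0$.
\end{lemma}

\begin{proof}
Contract unmarked $(-1)$-curves until none is left, and let $Z_1$ be the image of $Z$. The divisor $Z_\KK$ is pulled back from this surface, and the remaining unmarked curves have non-negative canonical degree. So $K_S\cdot Z_\KK\geqslant-2-Z_1^2$. At least two fibres are still singular. Keeping in each of them a component of multiplicity one disjoint from $Z_1$, we get $Z_1^2+2\leqslant0$ by admissibility. This proves the first inequality. If $Z_\KK^2>0$, then $Z_\KK$ is nef and big, which contradicts \eqref{eq:star}.
\end{proof}

Let $L$ be an ample $\mathbb{R}$-divisor, and let $d=L\cdot F$. We can write uniquely
$$
L\equiv dZ+V+\varepsilon F,
$$
where $V$ is effective and vertical, and its support contains no whole fibre. The number $\varepsilon=\varepsilon(L,Z)$ is continuous in $L$. Let $\KK_0$ be the marking by the components outside $\mathrm{Supp}(V)$.

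\begin{lemma}
\label{lemma:section}
If $r(\KK_0)\geqslant2$, then $\beta_L(Z)<0$. If $\varepsilon\leqslant0$, then $r(\KK_0)=1$ and $Z_{\KK_0}^2>0$.
\end{lemma}

\begin{proof}
For $0\leqslant t\leqslant d$, let $L-tZ=P(t)+V(t)$ be the relative Zariski decomposition over $\PP^1$. Then $V(t)$ is piecewise linear and non-decreasing, $V(d)=V$ and $P(d)\equiv\varepsilon F$. The components outside $V(t)$ form a marking $\KK=\KK(t)\supset\KK_0$, and $P'(t)=-Z_\KK$ for almost all $t$. Put $f=P\cdot Z$. Then $f'=-Z_\KK^2$, $f(0)>0$ and $f(d)=\varepsilon$.

If $\varepsilon\leqslant0$, then $Z_\KK^2>0$ for some $t$, so $Z_{\KK_0}^2>0$. Lemma~\ref{lemma:marking} and admissibility now give $r(\KK_0)=1$.

Suppose that $r(\KK_0)\geqslant2$. Then $f'\geqslant0$ by Lemma~\ref{lemma:marking}, and $f'(0)=-Z^2>0$. The effective divisor $\varepsilon F+\int_t^dZ_\KK\equiv P(t)$ meets each of its components non-negatively. So $P(t)$ is the positive part of $L-tZ$, and $\tau_L(Z)=d$. In the notation of Lemma~\ref{lemma:beta}, we have $b(d)=f(d)$ and $b'=K_S\cdot Z_\KK-f'$. The divisor $Z_\KK+f'F$ is nef, so $0\leqslant K_S\cdot Z_\KK\leqslant 2f'$. Hence $|b'|\leqslant f'$, and Lemma~\ref{lemma:beta} gives
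$$
-\tfrac12\beta_L(Z)\geqslant\int_{\bar t}^df-\int_0^{\bar t}f=\int_0^{\bar t}\phi(y)\,dy .
$$
Here $\phi(y)=f(\bar t+y)-f(\bar t-y)$, we extend $f$ by zero, and we use that $\bar t>\frac d2$. The function $\phi$ is non-negative for $y<d-\bar t$ and negative afterwards, and $\int y\phi=0$. Thus $(d-\bar t)\int\phi=\int(d-\bar t-y)\phi>0$.
\end{proof}

Suppose now that $r(\KK_0)\leqslant1$. Choose a fibre $F_\infty$ such that, in every other fibre, $\KK_0$ is one component of multiplicity one. Each connected component of $\mathrm{Supp}(V)$ meets $Z$. Otherwise $V\cdot C=L\cdot C>0$ for all curves $C$ in it, contrary to negative definiteness. Put
\begin{equation}
\label{eq:boundary}
D=Z\cup F_\infty\cup\mathrm{Supp}(V).
\end{equation}
Take a model that keeps the marked components outside $F_\infty$. It identifies $S\setminus D$ with the complement of a non-positive section and a fibre in a Hirzebruch surface. Thus $S\setminus D\cong\mathbb{A}^2$, and the components of $D$ form a basis of $\mathrm{Pic}(S)$. If $\varepsilon>0$, then all coefficients of $L$ in this basis are positive.

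\begin{lemma}
\label{lemma:positive}
For every ample $L$, some ruling has an admissible section $Z$ with $\varepsilon(L,Z)>0$.
\end{lemma}

\begin{proof}
The set of such $L$ is open. It is non-empty, as one sees by adding a multiple of $F$. We show that it is closed in the ample cone. If $\varepsilon>0$, then $(L\cdot F)(L\cdot Z)\leqslant L^2$, so locally only finitely many pairs $(F,Z)$ occur. It therefore suffices to treat an ample $L$ with $\varepsilon(L,Z)=0$ for some $Z$. By Lemma~\ref{lemma:section}, we have the curve $D$ of \eqref{eq:boundary}, and $L\equiv dZ+V$.

Let $\{C^*\}$ be the basis of $\mathrm{Pic}(S)$ dual to the components $C$ of $D$. Then $Z^*=F$. For a component $C\subset F_\infty$ of multiplicity $n$, let $Z_C$ be the divisor of the marking that consists of $C$ and the vertical curves not contained in $D$. Then
\begin{equation}
\label{eq:dual}
C^*=n\big(Z_C-Z_C^2F\big),\qquad (C^*)^2=-n^2Z_C^2 .
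\end{equation}
So $(C^*)^2\geqslant0$ if $n=1$. If $C\in\KK_0$, then $Z_C^2\geqslant Z_{\KK_0}^2>0$. Hence
\begin{equation}
\label{eq:zero}
(C^*)^2<0\quad\text{for every $C\subset D$ at which $L$ has coefficient zero.}
\end{equation}

Fix such a component $C_0$, and factor the morphism to the model into blow-ups. Among the curves over which $C_0$ lies, including $C_0$ itself, let $C_1$ be the first with $(C_1^*)^2<0$. It is exceptional. Let $\widehat C_1$ be its total transform. Then $C_1^*+\widehat C_1$ is the sum of the classes $C^*$ of the boundary curves through the centre of $C_1$, and its square is $(C_1^*)^2+1\leqslant0$. These classes have non-negative square, so they lie in the closed positive cone. The sum of two of them would have positive square. So there is only one such curve $Z'\subset F_\infty$, and $F'=(Z')^*$ has square zero. The curves $Z'$ and $C_1$ have the same multiplicity $n\geqslant2$.

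By \eqref{eq:dual}, the divisor $F'=nZ_{Z'}$ is effective and nef, and
$$
Z_{C_1}\equiv\tfrac1n\big(F'-\widehat C_1\big)+\tfrac1{n^2}F
$$
is nef and big. Then \eqref{eq:star} gives $K_S\cdot F'<\frac2n-1\leqslant0$. Since $F'\cdot Z'=1$, Riemann--Roch and the Hodge index theorem show that $|F'|$ is a ruling with the negative section $Z'$. The other components of $D$ are vertical for it. The fibre $F'_\infty=nZ_{Z'}$ contains $Z$. It does not contain $C_0$, because $Z'$ separates $C_0$ from $Z$ in the tree $D$. So there are two singular fibres, and $Z'$ is admissible by Lemma~\ref{lemma:admissible}.

Every fibre other than $F'_\infty$ has a component not contained in $D$, because the components of $D$ are linearly independent. Counting the Picard rank shows that it has exactly one. This component has multiplicity one: intersect the fibre with $C^*$, for a component $C$ of multiplicity one in $F'_\infty$. Thus \eqref{eq:dual} holds for the new ruling too.

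Suppose that $\varepsilon(L,Z')\leqslant0$. Then the new marking $\KK_0'$ consists of the vertical curves outside the support of $dZ+V$. It has at least two members in the fibre that contains $C_0$. By Lemma~\ref{lemma:section}, its part in $F'_\infty$ is a single component $C$ of multiplicity one. Then $(C^*)^2\geqslant0$, which contradicts \eqref{eq:zero}. Hence $\varepsilon(L,Z')>0$.
\end{proof}

\section{Ample divisors on compactifications of the plane}
\label{section:frames}

Let $X$ be a toric surface that contains $\mathbb{A}^2$ with coordinates $x_1,x_2$. We label a toric curve at infinity by the orders $(p,q)$ of the poles of $x_1$ and $x_2$ along it.

\begin{definition}
A \emph{frame} is a pair of rational functions $(x_1,x_2)$ on $S$ that comes from a birational morphism $S\to X$. We require that the morphism is an isomorphism over $\mathbb{A}^2$, and that all labels on $X$ satisfy $p,q\geqslant0$.
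\end{definition}

For instance, the curve \eqref{eq:boundary} comes from a frame. Given a frame, put $D=S\setminus\mathbb{A}^2$, and represent every divisor class by a divisor supported on $D$. We write $L[C]$ for the coefficient of $L$ at $C$. Let $\Phi_i$ be the polar divisor of $x_i$. Then $\Phi_1+\Phi_2$ has support $D$.

Let $L$ be an ample $\mathbb{Q}$-divisor whose coefficients are all positive in some frame. For each such frame, let $a_i$ be the largest number with $L\geqslant a_i\Phi_i$. Then
\begin{equation}
\label{eq:bound}
a_i\,(L\cdot\Phi_i)\leqslant L^2 .
\end{equation}
So $a_1$ and $a_2$ are bounded above. If $a_1a_2$ is bounded away from zero, then the degrees $L\cdot\Phi_i$ are bounded as well. In this case there are finitely many possibilities for the classes of the components of $D$ and their coefficients in $\Phi_i$, and these data determine $a_i$. Therefore we may and do \emph{choose a frame for which $a_1a_2$ is maximal}.

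Let $w_1,w_2$ be the coprime positive integers with $a_1w_1=a_2w_2$, and put
$$
c=a_1w_1,\qquad g=\frac{a_1}{w_2}=\frac{a_2}{w_1},\qquad M=\max\{a_1,a_2\},\qquad m=\min\{a_1,a_2\}.
$$
Then $cg=a_1a_2$ and $g\leqslant m$. Let $E$, $D_1$ and $D_2$ be the toric divisors with labels $(w_1,w_2)$, $(1,0)$ and $(0,1)$. We will show that $E$ destabilizes $L$.

Blow up fixed points of $X$ as long as $S$ dominates the result and the labels stay non-negative. Then let $\widetilde X\to X$ be the shortest sequence of toric blow-ups that extracts $E$, $D_1$ and $D_2$. The morphism $S\to X$ is an isomorphism over its centres. So $\widetilde S=S\times_X\widetilde X$ is smooth, and we let $\widetilde D=\widetilde S\setminus\mathbb{A}^2$. After adding general constants to $x_1$ and $x_2$, the morphism $\widetilde S\to\widetilde X$ blows up no fixed point.

We call the connected components of the exceptional locus of $\widetilde S\to\widetilde X$ \emph{twigs}. Thus $\widetilde D$ is a toric chain from $D_1$ to $D_2$ together with twigs. Each twig is attached to one toric curve, and that curve lies on $S$. The connected components of $\widetilde D-E$, or \emph{branches}, are $B_1\supset D_1$, $B_2\supset D_2$ and the twigs attached to $E$.

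Let $Q=\max\{a_1\Phi_1,a_2\Phi_2\}$, taken coefficientwise on $\widetilde S$. The first term is strictly larger on $B_1$, and the second on $B_2$. The divisor $Q$ is the pull-back of $cE$ from $\PP(1,w_1,w_2)$. So it is nef, $Q\cdot E=g$, and it is orthogonal to the other components of $\widetilde D$. The centre of $E$ lies in at most two components of $D$, and $\rho(S)\geqslant3$. Hence
\begin{equation}
\label{eq:not-ample}
\text{the push-forward of $Q$ to $S$ is not ample.}
\end{equation}

Put $h=L[E]/c$. For $0\leqslant u\leqslant h$, let $P_u$ be the positive part of the effective divisor $L-(h-u)cE$, that is, its largest nef subdivisor. The coefficients of $P_u$ are piecewise linear, concave and non-decreasing in $u$. Since $L\geqslant Q$, we have $P_u=uQ$ for $u\leqslant1$. Thus $\tau_L(E)=hc$, and $h>1$ by \eqref{eq:not-ample}. By concavity, $P_u[E]=uc$ for all $u$. Put
$$
H=\frac{dP_u}{du},\qquad f(u)=\frac{P_u\cdot E}{g},\qquad s=-f',\qquad \chi=-(K_{\widetilde S}+E)\cdot H.
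$$
We ignore the finitely many $u$ at which the Zariski chamber changes. The function $f$ is concave. For $u<1$ we have $f(u)=u$ and $\chi=M+m$. Let $\bar u$ be the barycentre of $f\,du$. By Lemma~\ref{lemma:beta},
\begin{equation}
\label{eq:F}
\mathfrak{F}:=-\frac{\beta_L(E)}{2c}=\int_0^h(\bar u-u)\chi\,du-(h-\bar u)\,g f(h).
\end{equation}

For $1\leqslant u<h$, let $T=T_u$ be the set of components $C$ of $D$ with $P_u[C]=L[C]$. It increases with $u$. The divisor $H$ is effective, $H[E]=c$, and $H[C]=0$ for $C\in T$. By \eqref{eq:orth}, it is orthogonal to all components of $\widetilde D$ outside $T\cup\{E\}$. In particular, $H\cdot C\geqslant0$ for $C\neq E$. By the definition of $a_1$ and $a_2$,
\begin{equation}
\label{eq:contact}
\text{the set $T_1$ is contained neither in $B_1$ nor in $B_2$.}
\end{equation}

\begin{definition}
The frame is \emph{adapted at $u$} if $T_u$ contains curves $C_1\not\subset B_2$ and $C_2\not\subset B_1$ in different branches such that
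\begin{itemize}
\item $C_1$ is not in a twig attached to a curve $(1,q)$ with $q\geqslant1$;
\item $C_2$ is not in a twig attached to a curve $(p,1)$ with $p\geqslant1$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lemma:adapted}
Fix $u\in[1,h)$. Either we can make the frame adapted at $u$ without changing $D$, $E$, $Q$, $a_1$ and $a_2$, or $T_u$ lies in one twig attached to $E$ and $w_1,w_2\geqslant2$.
\end{lemma}

\begin{proof}
Suppose that a twig is attached to a curve $G\not\subset B_1$ with label $(p,1)$, where $p\geqslant1$, at the point $x_1/x_2^p=\lambda$. Then $X$ dominates $\PP^2$ if $p=1$, and $\mathbb{F}_p$ if $p\geqslant2$. The substitution $x_1\mapsto x_1-\lambda x_2^p$ is an automorphism of this surface, so it gives a new frame. Since $pw_2\leqslant w_1$, it preserves $E$ and $Q$. By maximality it preserves $a_1$ and $a_2$. The curves of the twig now lie beyond $G$ in the direction of $D_2$. Curves in $B_1$, and curves in other twigs attached to $E$, keep their position. There is a symmetric substitution for $x_2$.

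If $T_u$ meets two branches, choose $C_1\not\subset B_2$ and $C_2\not\subset B_1$ in them. While $C_2$ violates its condition, apply the substitution to its twig. This stops because $p$ decreases. Then do the same for $C_1$.

If $T_u$ lies in one branch, then this is a twig attached to $E$ by \eqref{eq:contact}. If $w_1$ or $w_2$ were $1$, a substitution would move $T_u$ into $B_1$ or $B_2$, contrary to \eqref{eq:contact} for the new frame.
\end{proof}

\section{Estimates in the Zariski chambers}
\label{section:chambers}

Fix $u\in(1,h)$. Split the twigs attached to $E$ into two groups, and let \emph{side $i$} consist of $B_i$ and the $i$-th group. In an adapted frame we do this so that $C_i$ is on side $i$. We call side $i$ \emph{flat} if $T$ meets it, and does so only in $D_i$ and the twigs attached to $D_i$.

Let $\overline H$ be the image of $H$ on $\widetilde X$. Write $H=\overline H-\sum\mu_kE_k$, where the $E_k$ are the total transforms of the exceptional curves of $\widetilde S\to\widetilde X$. Then $\mu_k=H\cdot E_k\geqslant0$. Let $\Gamma$ be a twig attached to $G$. Denote by $\kappa(\Gamma)$ the sum of its numbers $\mu_k$, and by $\lambda(\Gamma)\leqslant\kappa(\Gamma)$ the sum of those whose centres lie on proper transforms of $G$. We use three facts.
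\begin{itemize}
\item If $\Gamma$ does not meet $T$, then $\kappa(\Gamma)=0$.
\item If $\Gamma$ meets $T$, then $\kappa(\Gamma)\geqslant H[G]$. Indeed, the coefficient must fall from $H[G]$ to $0$, and it falls by at most $\mu_k$ at the $k$-th blow-up.
\item If $\kappa(\Gamma)>0$, then $\lambda(\Gamma)>0$, because the first $\mu_k$ is the largest.
\end{itemize}

Consider side $1$. Let $E=G_0,G_1,\ldots,G_n=D_1$ be the toric chain, with labels $(p_j,q_j)$, and let $y_j=H[G_j]$. Summing over the twigs of side $1$ attached to $G_j$, put
$$
\lambda_j=H\cdot G_j+\sum\lambda(\Gamma),\qquad e_j=\lambda_j-\sum\kappa(\Gamma),
$$
where the term $H\cdot G_j$ is omitted for $j=0$. Then $\lambda_j\geqslant0$, and $\lambda_j=\overline H\cdot G_j$ for $j\geqslant1$. Say that $T$ \emph{meets position $j$} if it contains $G_j$ or meets one of these twigs. If $\lambda_j>0$, then $T$ meets position $j$. The converse holds if $y_j>0$. Furthermore,
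\begin{equation}
\label{eq:e}
e_j\leqslant0\ \text{ if $y_j>0$ or $\lambda_j=0$},\qquad e_j\leqslant\lambda_j-y_j\ \text{ if $\lambda_j>0$}.
\end{equation}
For $j\geqslant-1$, put $\xi_j=y_n-\sum_{i>j}\lambda_iq_i$ and $\zeta_j=\sum_{i>j}\lambda_ip_i$. Descending induction along the smooth fan gives
\begin{equation}
\label{eq:y}
y_j=\xi_jp_j+\zeta_jq_j=y_np_j+\sum_{i>j}\lambda_i(p_iq_j-q_ip_j)
\end{equation}
for $j\geqslant0$, and the determinants here are positive integers. Define
$$
s_1=\frac{\zeta_{-1}}{a_2},\qquad\chi_1=y_n+\sum_{j=0}^ne_j.
$$
Since $\xi_{-1}w_1+\zeta_{-1}w_2=y_0=c$, we have $\xi_{-1}=a_1(1-s_1)$. Then \eqref{eq:y} gives
\begin{equation}
\label{eq:convex}
y_j\geqslant a_1(1-s_1)p_j+a_2s_1q_j.
\end{equation}
Define $s_2$ and $\chi_2$ symmetrically. Then
\begin{equation}
\label{eq:sum}
s=s_1+s_2-1,\qquad\chi=\chi_1+\chi_2.
\end{equation}
For the first equality, expand $Q\cdot\overline H=a_1a_2$ using the coefficients of $Q$. For the second, recall that $-K_{\widetilde X}$ is the sum of all toric curves, and that $\overline H\cdot\{x_2=0\}=y_n$.

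\begin{lemma}
\label{lemma:side}
Suppose that $T$ meets side $1$. Then the following assertions hold, as do the symmetric ones for side $2$.
\begin{enumerate}
\item[(a)] One has $\chi_1\leqslant a_2s_1$.
\item[(b)] If $T$ meets position $j$ and a later position, then $\chi_1\leqslant a_2s_1-y_j$.
\item[(c)] If the side is flat, then $D_1$ is a curve on $S$ and $H[D_1]=a_1(1-s_1)$. In particular, $s_1\leqslant1$.
\item[(d)] If the side is not flat and the frame is adapted, then $\chi_1\leqslant a_1(s_1-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $\lambda_j$ vanished, then all $y_j$ would be positive by \eqref{eq:y}, and $T$ would miss the side. Let $k$ be the last index with $\lambda_k>0$. By \eqref{eq:y}, we have $y_k=y_np_k$, and $y_j\geqslant\lambda_k$ for $j<k$. So \eqref{eq:e} gives $e_j\leqslant0$ for $j\neq k$, and
\begin{equation}
\label{eq:one}
\chi_1\leqslant\lambda_k-(p_k-1)y_n\leqslant\lambda_k .
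\end{equation}
If $j<k$ and $\lambda_j>0$, we can keep the term $e_j$ and get
\begin{equation}
\label{eq:two}
\chi_1\leqslant\lambda_j-y_j+\lambda_k .
\end{equation}
Since $a_2s_1\geqslant\sum\lambda_i$, the first inequality gives (a). In (b) we may assume that $y_j>0$, so that $\lambda_j>0$. If $j=k$, then $y_i=y_np_i>0$ and $\lambda_i=0$ for all $i>j$, and $T$ meets no later position. So $j<k$, and \eqref{eq:two} gives (b).

If the side is flat, then $\lambda_j=0$ for $j<n$, so $\xi_{-1}=y_n$. Also $D_1$ belongs to $T$ or carries a twig. This gives (c).

For (d), let $j$ be the first index with $\lambda_j>0$. If $j=n$, then $y_i>0$ and $\lambda_i=0$ for all $i<n$, and the side is flat. So $j<n$ and $q_j\geqslant1$. We must show that $\chi_1\leqslant-\xi_{-1}=\lambda_jq_j-\xi_j$.

Suppose that $j<k$. Then $y_j\geqslant\xi_j+\lambda_k$. Indeed, this follows from $y_j\geqslant\lambda_k$ if $\xi_j\leqslant0$, and from $y_j\geqslant\xi_j+\zeta_j$ if $\xi_j\geqslant0$. So \eqref{eq:two} suffices.

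Suppose that $j=k$, so that $\xi_j=y_n$. Then \eqref{eq:one} suffices if $y_n=0$ or $p_k\geqslant2$. If $y_n>0$, then all $y_i$ are positive, so $C_1$ lies in a twig attached to $G_k$. Then $p_k\geqslant2$, because the frame is adapted.
\end{proof}

From now on we take the frame to be adapted at $1$ whenever Lemma~\ref{lemma:adapted} allows it. It is then adapted at every $u$. The values of $u$ for which both sides are flat form an interval $(1,u_0)$. We put $u_0=1$ if there are none.

\begin{lemma}
\label{lemma:chamber}
For $u\in(1,h)$, one has $s\geqslant0$ and
$$
-(M+m)s\leqslant\chi\leqslant M+ms.
$$
If $u>u_0$, then also $\chi\leqslant Ms$.
\end{lemma}

\begin{proof}
Suppose that $u<u_0$. By Lemma~\ref{lemma:side}(c), the frame defines a morphism $S\to\PP^1\times\PP^1$. By \eqref{eq:collinear}, we may assume that $D_1$ carries no twig. Then $D_1\in T$, so $s_1=1$ and $s=s_2\in[0,1]$. Lemma~\ref{lemma:side}(a) gives $\chi\leqslant a_2+a_1s\leqslant M+ms$.

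Now let $u>u_0$. If $s<0$, then $H$ is nef and big, and so is its image on $S$. In this case \eqref{eq:star} and \eqref{eq:orth} give
\begin{equation}
\label{eq:negative}
0>K_S\cdot H=-\chi+A(E)\,gs .
\end{equation}

Suppose that $T$ lies in one twig attached to $E$. Then $w_1,w_2\geqslant2$ and $A(E)=1$. Put this twig on side $1$. Then $\lambda_0=g(s+1)$, and
$$
\chi\leqslant a_1+a_2+\lambda_0-c=g\big(s+2-(w_1-1)(w_2-1)\big)\leqslant gs,
$$
because $w_1$ and $w_2$ are coprime. This excludes \eqref{eq:negative}, and gives both upper bounds.

Otherwise we may compute in a frame adapted at $u$, since $s$ and $\chi$ are unchanged. We only have to change the frame if $T_1$ lies in a twig attached to $E$ with $w_1,w_2\geqslant2$, and this remains such a twig. So in any case one side, say side $1$, is not flat. By Lemma~\ref{lemma:side} and \eqref{eq:sum},
\begin{equation}
\label{eq:nonflat}
\chi\leqslant a_1(s_1-1)+a_1s_2=a_1s=w_2gs .
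\end{equation}
We claim that $A(E)\leqslant w_2$. This is clear if $E$ is a curve on $S$. If it is not, then $T$ meets both $B_1$ and $B_2$. So the centre of $E$ is the intersection of two toric curves $G'\subset B_1$ and $G''\subset B_2$ of $X$, and $G'\neq D_1$. The label of $E$ is $k'(p',q')+k''(p'',q'')$, where $A(E)=k'+k''$ and $q',q''\geqslant1$. This proves the claim. So \eqref{eq:nonflat} excludes \eqref{eq:negative}, and we get $s\geqslant0$ and $\chi\leqslant Ms$.

If $a_1=m$, or if side $2$ is not flat either, then $\chi\leqslant ms$. In the remaining case $a_1=M$ and $s_2\leqslant1$, so that
$$
\chi\leqslant ms_1+Ms_2=m(s+1)+(M-m)s_2\leqslant M+ms.
$$

Finally, in all cases $H+sQ$ is effective, meets every component of $\widetilde D$ non-negatively, and is orthogonal to $E$. By \eqref{eq:orth}, it is the pull-back of a nef divisor on $S$. So $\chi+(M+m)s=-K_S\cdot(H+sQ)\geqslant0$.
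\end{proof}

To control the chambers with $u<u_0$, we use the maximality of $a_1a_2$ once more.

\begin{lemma}
\label{lemma:weight}
We can choose the maximal frame so that $u_0\leqslant2$ and there is a function $\omega\colon[1,h]\to[0,1]$ with
$$
\chi\leqslant M\omega+ms\qquad\text{and}\qquad\int_u^h\omega\leqslant f(u)\ \text{ for all }u\in[1,h].
$$
\end{lemma}

\begin{proof}
If $u_0=1$, or if $s=1$ on $(1,u_0)$, take $\omega=\min\{s,1\}$. Otherwise we may assume that $D_1\in T_1$, and that $T_1$ contains a curve $C'$ in a twig attached to $D_2$. By \eqref{eq:collinear}, all points blown up by $S\to\PP^1\times\PP^1$ lie on $D_2$. We first arrange that some component $C\subset D$ satisfies
\begin{equation}
\label{eq:C}
\Phi_1[C]>0,\qquad\Phi_2[C]>0,\qquad L[C]\leqslant a_1\Phi_1[C]+a_2\Phi_2[C].
\end{equation}

Suppose that there is none. Let $C'$ lie over $x_1=\lambda$. Then $(1/(x_1-\lambda),x_2)$ is a frame. Its boundary is obtained from $D$ by replacing $D_1$ with the proper transform $D_1'$ of $\{x_1=\lambda\}$. Let $\Phi_1'$ be the new polar divisor. Since $L[D_1]=a_1$, the class of $L$ is represented in this frame by
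$$
L'=L-a_1\Phi_1+a_1\Phi_1'.
$$
We have $L'\geqslant a_1\Phi_1'$, with equality at $D_1'$. We also have $L'\geqslant a_2\Phi_2$, and this is strict at all boundary components over $x_1=\lambda$ and $x_1=\infty$. So the new frame is maximal, with the same $a_1$ and $a_2$. Equality in $L'\geqslant a_2\Phi_2$ must therefore occur at $D_2$ or in a twig attached to it. Thus the new frame is adapted at $1$, and $C'$ satisfies \eqref{eq:C} in it.

We may now assume that \eqref{eq:C} holds, that $C_1=D_1$, and that $C_2$ is $D_2$ or lies in a twig attached to $D_2$. Put all twigs attached to $E$ on side $2$. Let
$$
\theta=\min\Big\{1,\frac{a_1\Phi_1[C]}{a_2\Phi_2[C]}\Big\},\qquad\eta=\frac{H[C]}{a_2\Phi_2[C]},\qquad\omega_0=(1-\theta)s+\eta.
$$
The function $\eta$ is non-negative and non-increasing. Since $\int_1^hH=L-Q$, the inequality \eqref{eq:C} gives $\int_1^h\eta\leqslant\theta$. By concavity of $f$, we get
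$$
\int_u^h\eta\leqslant\theta\,\frac{h-u}{h-1}\leqslant\theta f(u).
$$
Hence $\int_u^h\omega_0\leqslant f(u)$.

We claim that $\chi\leqslant a_1s+a_2\omega_0$. If side $1$ is not flat, this follows from \eqref{eq:nonflat}. Suppose that it is flat. Then $s_1=1$, $s_2=s$ and $\chi\leqslant a_2+a_1s$. Moreover, $H=a_2\Phi_2$ on $B_1$. So if $C\subset B_1$, then $\eta=1$ and we are done.

Otherwise $C$ is a toric curve $G\not\subset B_1$, or lies in a twig attached to such a curve. Let $(p,q)$ be the label of $G$. Then $G\neq D_2$ and $\theta=a_1p/(a_2q)$. By \eqref{eq:convex} for side $2$,
$$
\frac{H[G]}{a_2q}\geqslant1-(1-\theta)s.
$$
If $C=G$, or if the twig of $C$ does not meet $T$, then the left hand side is $\eta$, so $\omega_0\geqslant1$. If the twig meets $T$, then Lemma~\ref{lemma:side}(b) applies because of $C_2$. It gives
$$
\chi\leqslant a_2+a_1s-H[G]\leqslant a_1s+a_2(1-\theta)s .
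$$
This proves the claim.

For $u<u_0$ the last case does not occur, and $s\leqslant1$. So $\eta\geqslant\theta$ there, which gives $u_0\leqslant2$. Finally, $\omega_1=((a_1-m)s+a_2\omega_0)/M$ is a convex combination of $s$ and $\omega_0$, and $\chi\leqslant M\omega_1+ms$. By Lemma~\ref{lemma:chamber}, we can take $\omega=\min\{1,\omega_1\}$.
\end{proof}

\section{Estimating the $\beta$-invariant}
\label{section:proof}

Choose the frame as in Lemma~\ref{lemma:weight}. Let $v=\max\{1,\bar u\}$, and put
\begin{equation}
\label{eq:I}
\begin{gathered}
I_0=(\bar u-v)f(v)+\int_0^vf,\qquad I_1=(v-\bar u)f(v)+\int_v^hf,\\
I_2=\int_v^h(u-\bar u)\,\omega\,du .
\end{gathered}
\end{equation}
On $[0,v]$ we have $\chi\geqslant(M+m)f'$, with equality on $[0,1]$. Using this and $g\leqslant m$ in \eqref{eq:F}, and integrating by parts, we get
\begin{equation}
\label{eq:final}
\mathfrak F\geqslant(M-m)(I_0-I_2)+m(2I_0-I_1-I_2)+R,
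\end{equation}
where
$$
R=\int_v^h(u-\bar u)(M\omega+ms-\chi)\,du\geqslant0.
$$
By Lemma~\ref{lemma:concave}, we have $I_2\leqslant I_1$ and $I_1+I_2\leqslant2I_0$. So all three terms in \eqref{eq:final} are non-negative, and $\beta_L(E)\leqslant0$. It remains to make this strict and locally uniform.

\begin{proof}[Proof of Theorem~\ref{theorem:unstable}]
Apply Lemma~\ref{lemma:positive} to $L_0$. If $r(\KK_0)\geqslant2$, we conclude by Lemma~\ref{lemma:section} and continuity. Otherwise $L_0$ has positive coefficients in a frame, and so does every nearby $\mathbb{Q}$-divisor $L$. For these $L$, the maximal value of $a_1a_2$ is bounded away from zero. By \eqref{eq:bound}, the numbers $m$ and $M$ stay in a compact subset of $\mathbb{R}_{>0}$. Also
$$
L^2=2a_1a_2\int_0^hf\geqslant a_1a_2h,
$$
so $h$ is bounded. Since $\beta_L(E)=-2\mathfrak F\,\tau_L(E)/h$, it is enough to bound $\mathfrak F$ away from zero.

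Suppose that $\mathfrak F\to0$ along a sequence $L\to L_0$. Passing to a subsequence, we may assume that $a_1$, $a_2$, $h$ and $u_0$ converge, that the concave functions $f$ converge pointwise, and that the functions $\omega$ converge weakly.

If $h\to1$, then $0\leqslant L-Q\leqslant(h-1)Q$ gives $L\cdot(L-Q)\to0$. So the push-forward of $Q$ tends to $L_0$, which contradicts \eqref{eq:not-ample}.

Otherwise the limit satisfies the hypotheses of Lemma~\ref{lemma:concave}, and $I_1+I_2=2I_0$ by \eqref{eq:final}. So in the limit $h\geqslant2$, $f=\min\{u,1,h-u\}$, and $\omega=s=1$ on $(h-1,h)$. For $u>u_0$, Lemma~\ref{lemma:chamber} gives
$$
M\omega+ms-\chi\geqslant M\omega-(M-m)s .
$$
The right hand side tends weakly to $m$ on compact subsets of $(h-1,h)$. Since $R\to0$, the numbers $u_0$ and $h$ have the same limit. As $u_0\leqslant2$, this limit is $2$.

In particular, $u_0>1$ far enough in the sequence. As in the proof of Lemma~\ref{lemma:chamber}, the frame then defines a morphism $S\to\PP^1\times\PP^1$, and we may assume that $D_1\in T_1$. Thus $L\cdot\Phi_2=L[D_1]=a_1$. The coefficient $H[D_2]$ equals $a_2(1-s)$ on $(1,u_0)$, and is at most $a_2$ afterwards. Hence $L\cdot\Phi_1=L[D_2]=a_2+o(1)$. Since $\int f\to1$, we obtain
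$$
2(L\cdot\Phi_1)(L\cdot\Phi_2)-L^2\to0.
$$
But this number is the sum of the squares of the $L$-degrees of the total exceptional divisors of $S\to\PP^1\times\PP^1$. It is bounded away from zero, because $\rho(S)\geqslant3$ and $L_0$ is ample. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The surfaces $\PP^2$ and $\PP^1\times\PP^1$ are K\"ahler--Einstein, and surfaces that dominate $S_6$ are covered by Theorem~\ref{theorem:existence}. For $n\geqslant1$ the group $\mathrm{Aut}(\mathbb{F}_n)$ is not reductive, so $\mathbb{F}_n$ has no cscK metric by the Matsushima--Lichnerowicz theorem. Every other surface in the statement satisfies the hypotheses of Theorem~\ref{theorem:unstable}. It has no cscK metric by Theorem~\ref{theorem:BJ}.
\end{proof}

\appendix

\section{An inequality for concave functions}
\label{section:appendix}

\begin{lemma}
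\label{lemma:concave}
Let $h>1$. Let $f\colon[0,h]\to\mathbb{R}_{\geqslant0}$ be continuous and concave, equal to $u$ on $[0,1]$, and non-increasing on $[1,h]$. Let $\omega\colon[1,h]\to[0,1]$ be measurable, with $\int_u^h\omega\leqslant f(u)$ for all $u\in[1,h]$. Let $\bar u$ be the barycentre of $f\,du$, and define $I_0,I_1,I_2$ by \eqref{eq:I}. Then
$$
I_2\leqslant I_1\qquad\text{and}\qquad I_1+I_2\leqslant2I_0.
$$
If $I_1+I_2=2I_0$, then $h\geqslant2$, $f=\min\{u,1,h-u\}$, and $\omega=1$ almost everywhere on $[h-1,h]$.
\end{lemma}

\begin{proof}
The first inequality follows by integration by parts.

\emph{Case $\bar u<1$.} Put $p=h-1$ and $A=\int_1^hf$, so that $\frac p2\leqslant A\leqslant p$. By concavity, $\int_1^h(u-1)f\geqslant\frac{Ap}{3}$. Hence
$$
0>\big(A+\tfrac12\big)(\bar u-1)\geqslant\tfrac16(2Ap-1).
$$
So $A<\frac1{2p}$ and $p<1$. We have $I_0=\bar u-\frac12$, $I_1=1-\bar u+A$ and $I_2\leqslant p(1-\bar u+\frac p2)$. Therefore $(A+\frac12)(2I_0-I_1-I_2)\geqslant\Psi(A)$, where
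$$
\Psi(A)=\tfrac16(3+p)(2Ap-1)+\big(1-A-\tfrac{p^2}{2}\big)\big(A+\tfrac12\big).
$$
The function $\Psi$ is concave, and
\begin{gather*}
\Psi\Big(\frac p2\Big)=\frac{p(1-p^2)}{12},\qquad\Psi(p)=\frac{p(4-3p-2p^2)}{12},\\
\Psi\Big(\frac1{2p}\Big)=\frac{(1-p^2)(p^2+p-1)}{4p^2}.
\end{gather*}
The first value is positive. The second is positive if $2p^2\leqslant1$, and the third is positive if $2p^2\geqslant1$. Thus $I_1+I_2<2I_0$.

\emph{Case $\bar u\geqslant1$.} Put $\gamma=f(\bar u)\in(0,1]$ and $d=h-\bar u$. Write $I_0=\gamma\alpha_0$ and $I_1=\gamma\alpha_1$, and let $j=d-\alpha_1\in[0,\alpha_1]$. Let
$$
\Theta=\int_0^{\bar u}(\bar u-u)f=\int_{\bar u}^h(u-\bar u)f.
$$

On $[\bar u,h]$, compare $f$ with the function that equals $\gamma$ up to $h-2j$ and then falls linearly to zero. They have the same integral. By concavity, their difference is first non-positive and then non-negative. So $2\Theta\geqslant\gamma(\alpha_1^2+\frac13j^2)$.

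On $[0,\bar u]$, we have $f\geqslant\min\{u,\gamma\}$. Put $\alpha=\bar u-\frac\gamma2$. The smaller function has integral $\gamma\alpha$, and its moment about $\bar u$ is $\frac\gamma2(\alpha^2+\frac1{12}\gamma^2)$. The difference is supported within distance $\alpha$ of $\bar u$. So $\alpha_0\geqslant\alpha\geqslant\frac\gamma2$, and
\begin{equation}
\label{eq:moment}
\alpha_1^2+\frac{j^2}{3}\leqslant\frac{2\Theta}{\gamma}\leqslant\alpha_0^2+\frac{\gamma^2}{12}-(\alpha_0-\alpha)^2 .
\end{equation}

Suppose that $\alpha_1>\alpha_0$. Then $j<\frac\gamma2$ and $\alpha_0+\alpha_1>\gamma$, so \eqref{eq:moment} gives
$$
3\alpha_1+j<3\alpha_0+\tfrac\gamma2 .
$$
On $[\bar u,h]$ the function $\omega$ is at most $1$ and has integral at most $\gamma$. So $I_2\leqslant\gamma\max\{d-\frac\gamma2,\frac d2\}$. Now
$$
\alpha_1+d-\tfrac\gamma2<3\alpha_0-\alpha_1<2\alpha_0,\qquad\alpha_1+\tfrac d2<\tfrac12\big(3\alpha_0+\tfrac\gamma2\big)\leqslant2\alpha_0.
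$$
Thus $I_1+I_2<2I_0$.

If $\alpha_1\leqslant\alpha_0$, then $I_2\leqslant I_1\leqslant I_0$, which gives the inequality. Suppose that equality holds. From $I_2=I_1$ we get $f(h)=0$ and $-f'=\omega\leqslant1$ on $[\bar u,h]$. So $f\leqslant\min\{\gamma,h-u\}$ there. This gives $j\geqslant\frac\gamma2$, with equality only if these two functions coincide. As $\alpha_1=\alpha_0$, the inequality \eqref{eq:moment} forces $j=\frac\gamma2$ and $\alpha_0=\alpha$. Hence $f=\min\{u,\gamma,h-u\}$, $\gamma=1$ and $h=2\bar u\geqslant2$.
\end{proof}

\end{document}
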